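\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\br}{\bar\rho}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Large solutions with vorticity]{Large global solutions with vorticity for the planar quantum Euler-Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional Euler-Korteweg system with quantum capillarity, for smooth rotational data of any size. We prove that once the vorticity has been reduced on a suitable set of arbitrarily small mass, the solution stays smooth for all positive times if the total mass is finite, and up to any prescribed time if the density tends to a positive constant. Vacuum may form, but it never meets the vorticity. In the finite mass case we deduce global existence, uniqueness and conservation of energy for a residual set of finite energy data with bounded potential vorticity. No smallness or symmetry is assumed.
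\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Euler-Korteweg system on $\R^2$,
\begin{equation}\label{EK}
\left\{
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho\p_tu+\rho u\cdot\na u+\na P(\rho)=\rho\na\Big(K(\rho)\Delta\rho+\tfrac12K'(\rho)|\na\rho|^2\Big),
\end{aligned}
\right.
\end{equation}
with the quantum capillarity $K(\rho)=1/(4\rho)$ and the pressure $P(\rho)=\frac{\gamma-1}{\gamma}\rho^\gamma$, where $\gamma\geq2$ is an integer. The density tends to $\br\in\{0,1\}$ at infinity. The case $\gamma=2$ is the fluid associated with the Gross-Pitaevskii equation. In terms of $J=\rho u$ the system takes the form
\begin{equation}\label{cons}
\left\{
\begin{aligned}
&\p_t\rho+\dv J=0,\\
&\p_tJ+\dv\big(\rho u\otimes u+\na\sqrt\rho\otimes\na\sqrt\rho\big)+\na P(\rho)=\tfrac14\na\Delta\rho,
\end{aligned}
\right.
\end{equation}
which keeps a meaning in the presence of vacuum.

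For general $K$, local well-posedness away from vacuum is due to Benzoni-Gavage, Danchin and Descombes \cite{BDD}. Audiard and Haspot \cite{AH} obtained global solutions for small irrotational data in dimension at least three; see \cite{KTY} for recent lifespan bounds for irrotational flows. With vorticity, Audiard \cite{Au} and Sun \cite{Sun} showed that small three-dimensional solutions live at least for a time inversely proportional to the size of the rotational part. Ionescu and Lie \cite{IL} and Sun \cite{Sun} proved bounds of the same type for Euler-Maxwell systems.

For large data and quantum capillarity, Antonelli and Marcati \cite{AM1,AM2} constructed global finite energy weak solutions, and Antonelli, Marcati and Zheng \cite{AMZ} treated data with quantized vortices. These flows are irrotational outside the vacuum. Convex integration \cite{DFM} dispenses with that restriction, but its solutions are neither regular nor unique. This leaves the question whether large rotational data can generate global smooth solutions, beyond special or perturbative ones. We show that in the plane a dense set of them does.

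We describe the fluid by a complex function $\psi$ and a real function $q$, the potential vorticity. With $x^\perp=(-x_2,x_1)$, set
\begin{equation}\label{defs}
\begin{gathered}
\rho=|\psi|^2,\qquad \omega=q\rho,\qquad A=\na^\perp\Delta^{-1}\omega,\qquad D=\na+iA,\\
J=\im(\bar\psi D\psi),\qquad j=qJ,\qquad \Phi=\Delta^{-1}\dv j^\perp,\qquad h=\rho^{\gamma-1}-\br,
\end{gathered}
\end{equation}
and consider
\begin{equation}\label{W}
i\p_t\psi=-\tfrac12D^2\psi+(\Phi+h)\psi,\qquad \p_t\omega+\dv j=0.
\end{equation}
Where $\psi=\sqrt\rho e^{i\varphi}\neq0$, the velocity is $u=J/\rho=\na\varphi+A$. Thus $A$ is its rotational part and $\curl u=\omega$. The second equation in \eqref{W} gives
\begin{equation}\label{At}
\p_tA=\na\Phi-j^\perp .
\end{equation}
The first one then gives $\p_t\rho+\dv J=0$ and
\begin{equation}\label{mom}
\p_tJ+\dv\re(D\psi\otimes\overline{D\psi})+\na P-\tfrac14\na\Delta\rho=\rho(\p_tA-\na\Phi)+\omega J^\perp=0 .
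\end{equation}
This is \eqref{cons}, since $\re(D\psi\otimes\overline{D\psi})$ equals $\rho u\otimes u+\na\sqrt\rho\otimes\na\sqrt\rho$ outside the vacuum and vanishes almost everywhere on it. The use of a vector potential to carry vorticity is known in the physics literature, see \cite{FT,GRT}. For constant $q$ and $\br=0$, \eqref{W} is the Chern-Simons-Schr\"odinger system \cite{JP}, whose Cauchy problem is studied in \cite{BBS,Lim}.

Let $Z^k=\{\psi:\psi-\br\in L^4,\ \na\psi\in H^k\}$ and let $\cS$ be the Schwartz class. A solution of \eqref{W} is \emph{regular} on $[0,T]$ if
\begin{itemize}
\item $\psi\in C^\infty([0,T];Z^k)$ for all $k$, and $\psi\in C^\infty([0,T];\cS)$ when $\br=0$;
\item $q\in C_c^\infty([0,T]\times\R^2)$, and $\psi$ does not vanish on $\supp q$.
\end{itemize}
It is regular on $[0,\infty)$ if this holds for every $T$. For such a solution $\rho$, $J$ and $\omega$ are smooth everywhere, and \eqref{EK} holds classically on $\{\rho>0\}$.

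Our main result is the following.

\begin{theorem}\label{main}
Let $\psi_0\in\br+\cS$, $q_0\in C_c^\infty(\R^2)$ and $\delta>0$. Let $I=[0,\infty)$ if $\br=0$, and $I=[0,T]$ with any finite $T$ if $\br=1$. There is $\theta\in C_c^\infty(\R^2)$ with $0\leq\theta\leq1$ and
\begin{equation}\label{small}
\int_{\supp q_0\cap\{\theta\neq1\}}|\psi_0|^2\,dx\leq\delta,
\end{equation}
such that \eqref{W} has a unique regular solution on $I$ with datum $(\psi_0,\theta q_0)$.

If $\br=0$, there are moreover $\psi_\infty\in\cS$ and $q_\infty\in C_c^\infty$ such that, as $\Lambda=1+t\to\infty$,
\[
\Lambda e^{-i\Lambda|y|^2/2}\psi(t,\Lambda y)\to\psi_\infty(y),\qquad q(t,\Lambda y)\to q_\infty(y)\qquad\text{in }\cS .
\]
\end{theorem}

The initial density and the potential part of the initial velocity are left unchanged. The vorticity changes by $O(\delta^{1/p})$ in $L^p$, so the change of velocity is small in $L^\infty\cap\dot W^{1,p}$ for $1<p<\infty$. From this density statement we derive our second result, Theorem \ref{generic}. It says that for $\br=0$ the system is globally well-posed for a residual set of data with $\psi_0\in H^1$ and $q_0\in L^\infty$. This is a generic version, for a compressible fluid, of the theorem of Yudovich \cite{Yu}.

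\begin{remark}
We do not prove that every smooth datum has a global regular solution, and $1-\theta$ is not small in a smooth norm. The solutions may develop vacuum outside the support of the vorticity, and $u$ may be singular there. The proof relies on the dimension being two and on the form of $K$.
\end{remark}

Let us explain the argument. The function $q$ is transported by $u=J/\rho$, so the danger is that a particle carrying vorticity reaches a zero of $\psi$. We show that this is the only obstruction to regularity. On the other hand, few particles come close to the zeros. For the linear Schr\"odinger equation this is the flux estimate of Bohmian mechanics \cite{Be,TT}. Here it follows from a local smoothing estimate in the spirit of \cite{KPV}, with constants that involve no derivative of $q$.

One would therefore like to remove the vorticity from the particles that will approach the vacuum. Doing so changes the flow, and hence the set of such particles, by an amount that we cannot control. We instead select the particles and the flow simultaneously, as a fixed point. Brouwer's theorem needs only continuity, and a priori estimates are needed only for true solutions of \eqref{W}.

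\textbf{Organisation of the paper.} Section 2 contains the proof of Theorem \ref{main}. Generic well-posedness is stated and proved in Section 3. The linear estimates used in both are established in the appendix.

\section{Proof of Theorem \ref{main}}

We first prove the existence statement on a finite interval $[0,T]$, for both values of $\br$. When $\br=0$ we allow $h=\kappa(t)\rho^{\gamma-1}$, where $\kappa:[0,T]\to[0,1]$ is smooth and nonincreasing; the pressure in \eqref{mom} is then multiplied by $\kappa$. When $\br=1$ we put $\kappa=1$. The first equation of \eqref{W} reads $\cL\psi=0$, where
\begin{equation}\label{L}
\cL=i\p_t+\tfrac12\Delta+iA\cdot\na-V,\qquad V=V_0+h,\qquad V_0=\tfrac12|A|^2+\Phi .
\end{equation}
Throughout, $Q$ runs over the unit lattice squares, $\|\cdot\|_p$ is the norm of $L^p(\R^2)$, and
\begin{align*}
\|f\|_{X_t}&=\|f\|_{L^\infty(0,t;H^{1/2})}+\sup_Q\|\na f\|_{L^2((0,t)\times Q)},\\
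\|F\|_{Y_t}&=\inf_{F=F_1+F_2}\Big(\sum_Q\|F_1\|_{L^2((0,t)\times Q)}+\|F_2\|_{L^1(0,t;H^{1/2})}\Big).
\end{align*}
We use standard product and commutator estimates freely (see \cite{BCD}), in particular
\begin{equation}\label{prod}
\|gf\|_{H^{1/2}}\lesssim(\|g\|_\infty+\|\na g\|_2)\|f\|_{H^{1/2}} .
\end{equation}

\textbf{A truncated system.}
Let $R\geq1$ satisfy $\supp q_0\subset B_{R/4}$, and let $0<\eta<1/16$. Take smooth functions $\beta,\chi$ with values in $[0,1]$ such that $\supp\beta\subset B_R$, $\beta=1$ on $B_{R/2}$, $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Keeping the definitions \eqref{defs}, consider
\begin{equation}\label{trunc}
\cL\psi=0,\qquad \p_tq+w\cdot\na q=0,\qquad w=\chi(b/\eta)\frac J\rho,\qquad b=\beta\rho,
\end{equation}
with $\psi(0)=\psi_0$ and a smooth $q(0)$ such that $|q(0)|\leq|q_0|$. Then $q$ stays supported in $B_R$ and bounded by $\|q_0\|_\infty$.

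This system loses no derivative in $Z^k\times H^k$, $k\geq2$. Indeed $\omega,j,w\in H^k$ are supported in $B_R$, so that $A,V\in L^4$ and $\na A,\na V\in H^k$. These quantities are locally Lipschitz functions of $(\psi,q)$ and satisfy tame bounds. The term $i\Delta$ drops out of the energy estimates for $\na\psi$, and $\|\psi-\br\|_4$ is controlled by integrating the equation in time.

The usual iteration therefore gives a unique smooth local solution, which can be continued as long as it is bounded in $Z^3\times H^3$. When $q(0)$ varies in a finite dimensional family of smooth functions, existence on a given compact time interval is an open condition and the solution varies continuously. We always have $\p_t\rho+\dv J=0$, which keeps $\rho-\br$ in $L^2$. If $\br=0$, then $\psi$ stays in $\cS$, because all derivatives of the coefficients of $\cL$ are bounded.

We call a solution of \eqref{trunc} on $[0,T']$, $T'\leq T$, \emph{admissible} if
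\[
\supp q\subset\{b\geq\eta\}.
\]
In that case $w=u$ on $\supp q$, so it is a regular solution of \eqref{W}. Conversely, a regular solution solves \eqref{trunc} for large $R$ and small $\eta$. This gives the uniqueness in Theorem \ref{main}.

\textbf{A priori estimates.}
If $\br=0$, put $A_*=0$. If $\br=1$, fix $\omega_*\in C_c^\infty(B_1)$ with integral one and put $A_*=\big(\int\omega(0)\big)\na^\perp\Delta^{-1}\omega_*$. We write $C^1_*=B^1_{\infty,\infty}$.

\begin{proposition}\label{apriori}
Every admissible solution on $[0,T']$ satisfies
\begin{align}
\|\sqrt\rho-\br\|_{L^\infty H^1}+\|(D-iA_*)\psi\|_{L^\infty L^2}+\|A_*\|_\infty&\leq C_0,\label{a}\\
\|\na\psi\|_{X_{T'}}+\|\psi\|_{L^\infty L^\infty}+\|A\|_{L^\infty L^\infty}&\leq C(R),\label{b}\\
\|\na\psi\|_{L^\infty L^\infty}+\|w\|_{L^2C^1_*}&\leq C(R,\eta),\label{c}\\
\|(\psi,q)\|_{L^\infty(Z^k\times H^k)}&\leq C(R,\eta,k,\|q(0)\|_{H^k})\label{d}
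\end{align}
for all $k\geq3$. Apart from the arguments shown, the constants depend only on $\psi_0,q_0,\gamma,\kappa,T$.
\end{proposition}

\begin{proof}
\emph{Step 1: the energy.} Let $F(t,\rho)=\int_{\br}^\rho h$. By \eqref{At} we have $J\cdot(\p_tA-\na\Phi)=0$, and hence
\begin{equation}\label{en}
\p_t\big(\tfrac12|D\psi|^2+F\big)=\dv\re\big(\overline{(\p_t+i\Phi)\psi}\,D\psi\big)+\kappa'\rho^\gamma/\gamma .
\end{equation}
For $\br=0$ the mass is conserved and the energy does not increase.

For $\br=1$ put $D_*=D-iA_*$ and $E_*=\int\frac12|D_*\psi|^2+F$. This is finite because $A-A_*=O(|x|^{-2})$, and $E_*(0)\leq C_0$. Its integrand is $\frac12|D\psi|^2+F-A_*\cdot J+\frac12\rho|A_*|^2$. From \eqref{en}, \eqref{mom} and the continuity equation we get
\[
\frac{dE_*}{dt}=-\int\na A_*:\re(D_*\psi\otimes\overline{D_*\psi})-\int\im(\bar\psi D_*\psi)\cdot(A_*\cdot\na A_*).
\]
No flux remains at infinity, since $(\p_t+i\Phi)\psi$, $D_*\psi$ and $\rho-1$ lie in every $H^k$ and $A_*=O(|x|^{-1})$. As $F\gtrsim(\rho-1)^2$, the right side is $O(1+E_*)$. In both cases \eqref{a} follows from $|\na|\psi||\leq|(D-iA_*)\psi|$.

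\emph{Step 2: proof of \eqref{b}.} Constants may now depend on $R$. The functions $\omega$ and $j$ are supported in $B_R$. By \eqref{a}, $\omega$ is bounded in every $L^p$ with $p<\infty$, and $j$ is bounded in $L^{4/3}$. Hence, uniformly in time,
\[
\|A\|_{L^4\cap L^\infty}+\|\na A\|_{L^2\cap L^4}+\|\Phi\|_4+\|h\|_{L^2\cap L^4}+\|\na\psi\|_2\lesssim1 .
\]
The last bound uses $\|(A-A_*)\psi\|_2\lesssim1$. For $|x|\geq2R$ we have
\begin{equation}\label{far}
|\na^m(A,\Phi)|\lesssim_m|x|^{-1-m},\qquad \p_tA=\na\Phi .
\end{equation}
Fix $\vartheta\in C_c^\infty(B_{3R})$ equal to one on $B_{2R}$, and put $\Phi_e=(1-\vartheta)\Phi$. In
\[
(i\p_t+\tfrac12\Delta)\psi=\big[-iA\cdot\na\psi+(V-\Phi_e)\psi\big]+\Phi_e\psi,
\]
the bracket and the gradient of the last term are bounded in $L^2$. Lemma \ref{str} bounds $\psi$ in $L^p_tL^\infty_x$ for all $p<\infty$. Since $\|\na\Phi\|_2\lesssim\|j\|_2\lesssim\|\psi\|_\infty$, it follows that $\na V$ is bounded in $L^1L^2$. In view of \eqref{far}, Lemma \ref{smooth} applies:
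\begin{equation}\label{lin}
\|f\|_{X_t}\lesssim\|f(0)\|_{H^{1/2}}+\|\cL f\|_{Y_t}.
\end{equation}
Note that $\|\vartheta G\|_{Y_t}\lesssim\|G\|_{L^2((0,t)\times B_{3R})}$.

We denote by $g_0,g_1$ any coefficients that are bounded in $L^\infty H^m$ for every $m$. They satisfy
\[
\|g_0\psi+g_1\cdot\na\psi\|_{H^{1/2}}\lesssim1+\|\na\psi\|_{H^{1/2}}.
\]
For a space derivative $\p$, \eqref{far} gives
\[
\cL\p\psi=\vartheta\big(-i\p A\cdot\na\psi+\psi\,\p V_0\big)+\psi\,\p h+g_0\psi+g_1\cdot\na\psi .
\]
We have $\|\na\Phi\|_3\lesssim\|j\|_3\lesssim1+\|\na\psi\|_4$. The first term is therefore bounded in $L^2$ by
\[
\|\na A\|_4\|\na\psi\|_4+\|\na V_0\|_3\|\psi\|_{L^6(B_{3R})}\lesssim1+\|\na\psi\|_{H^{1/2}} .
\]
By \eqref{prod}, $\|\psi\,\p h\|_{H^{1/2}}\lesssim(1+\|\psi\|_\infty^{2\gamma-2})\|\na\psi\|_{H^{1/2}}$, and the first factor is bounded in $L^2_t$. Thus
\[
\|\na\psi\|_{X_t}\lesssim1+\|\na\psi\|_{L^2(0,t;H^{1/2})}.
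\]
Gr\"onwall's inequality and Sobolev embedding give \eqref{b}.

\emph{Step 3: proof of \eqref{c}.} Constants may now also depend on $\eta$. By \eqref{b}, the functions $j$, $\na\Phi$ and $\p_tA$ are bounded in $L^4$, and $\Phi$ is bounded. To avoid space derivatives of $q$ we differentiate in time. Put
\begin{equation}\label{f}
f=\p_t\psi+i\Phi_e\psi=i\big(\tfrac12\Delta\psi+iA\cdot\na\psi-(V-\Phi_e)\psi\big).
\end{equation}
Then $\|f(0)\|_{H^1}\lesssim1$ and
\[
\cL f=\vartheta\,\p_tA\cdot(-i\na\psi+A\psi)+\vartheta\psi\,\p_t\Phi+\psi\,\p_th+g_0\psi+g_1\cdot\na\psi .
\]
The first term is bounded in $L^2$. Since $\p_t\rho=2\re(\bar\psi f)$, we have $\|\psi\,\p_th\|_{H^{1/2}}\lesssim1+\|f\|_{H^{1/2}}$.

For $\p_t\Phi$, we use $j=\omega u$ and the vorticity equation to write
\[
\p_tj=-\dv(\omega u\otimes u)+\Xi,\qquad \Xi=\omega(\p_tu+u\cdot\na u).
\]
On $\supp q$ we have $\rho\geq\eta$ and $u=\im(\na\psi/\psi)+A$. There,
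\begin{gather*}
|u|\lesssim1+|\na\psi|,\qquad |\p_tu|\lesssim|\na f|+|f||\na\psi|+|\p_tA|,\\
|\na u|\lesssim|\na^2\psi|+|\na\psi|^2+|\na A| .
\end{gather*}
With $\phi(t)=\|f\|_{H^{1/2}}+\|\na f\|_{L^2(B_R)}$, this yields
\[
\|\omega u\otimes u\|_2\lesssim1,\qquad \|\Xi\|_{4/3}\lesssim1+\phi+\|\na^2\psi\|_{L^2(B_R)} .
\]
So $\p_t\Phi$ is the sum of a function bounded in $L^2$ and of $\Delta^{-1}\dv\Xi^\perp$. By \eqref{prod} and the embedding $W^{1,4/3}\subset H^{1/2}$,
\[
\|\vartheta\psi\,\Delta^{-1}\dv\Xi^\perp\|_{H^{1/2}}\lesssim\|\Xi\|_{4/3}.
\]
Now \eqref{lin} and \eqref{b} give
\[
\|\phi\|_{L^2(0,t)}\lesssim\|f\|_{X_t}\lesssim1+\|\phi\|_{L^1(0,t)} .
\]
Since $\|\phi\|_{L^1(s,t)}\leq|t-s|^{1/2}\|\phi\|_{L^2(0,t)}$, induction over a fixed number of short intervals shows that $\|f\|_{X_{T'}}\lesssim1$.

Read \eqref{f} as an elliptic equation for $\psi$. It bounds $\Delta\psi$ in $L^\infty L^4$, hence $\na\psi$ in $L^\infty W^{1,4}\subset L^\infty L^\infty$. It then bounds $\na\Delta\psi$ in $L^2((0,T')\times B_{3R})$, hence $\psi$ in $L^2H^3(B_{2R})$. Finally,
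\begin{equation}\label{w}
w=\im\Big(\frac{\chi(b/\eta)}{\psi}\na\psi\Big)+\chi(b/\eta)A .
\end{equation}
The first term is bounded in $L^2H^2\subset L^2C^1_*$. The second is bounded in $L^\infty C^1_*$, because $\omega$ is bounded in $L^1\cap L^\infty$. This proves \eqref{c}.

\emph{Step 4: proof of \eqref{d}.} Put
\[
n(t)=\|\na\psi(t)\|_{H^{k+1/2}},\qquad H(t)=e+\sup_{s\leq t}\|q(s)\|_{H^k}.
\]
The functions $q,\psi,\na\psi,A,V_0$ are bounded. Applying the tame product estimate first to $q\rho$ and then to $qJ$, we find
\[
\|\na A\|_{H^k}+\|\na V_0\|_{H^k}\lesssim H+n .
\]
For $1\leq|\alpha|\leq k+1$,
\[
\cL\p^\alpha\psi=G+[\p^\alpha,h]\psi,\qquad G=-i[\p^\alpha,A]\cdot\na\psi+[\p^\alpha,V_0]\psi .
\]
The Gagliardo-Nirenberg inequalities give
\begin{align*}
\|\vartheta G\|_2\lesssim{}&\|\na A\|_4\|\na\psi\|_{W^{k,4}}+\|\na A\|_{H^k}\|\na\psi\|_\infty\\
&+\|V_0\|_\infty\|\na\psi\|_{H^k}+\|\na V_0\|_{H^k}\|\psi\|_\infty\lesssim H+n .
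\end{align*}
The terms $(1-\vartheta)G$ and $[\p^\alpha,h]\psi$ are $O(1+n)$ in $H^{1/2}$, by \eqref{far} and by the tame estimate for polynomials in $\psi,\bar\psi$. From \eqref{lin} and Gr\"onwall's inequality we get $\|\p^\alpha\psi\|_{X_t}\lesssim H(t)$. By \eqref{w},
\[
W(t):=1+\int_0^t\|w\|_{H^{k+1}}^2\,ds\lesssim H(t)^2 .
\]

The transport equation satisfies
\[
\frac{d}{dt}\|q\|_{H^k}\lesssim\|\na w\|_\infty\|q\|_{H^k}+\|w\|_{H^{k+1}}\|q\|_\infty .
\]
Let $\Gamma=1+\|w\|_{C^1_*}$, which is bounded in $L^2_t$. The logarithmic interpolation inequality gives
\[
\|\na w\|_\infty\lesssim\Gamma\log(e+\|w\|_{H^{k+1}})\leq\Gamma\big(\log H+\|w\|_{H^{k+1}}/H\big).
\]
Therefore $(\log H)'\lesssim\Gamma\log H+\Gamma\,(W'/W)^{1/2}$. By the Cauchy-Schwarz inequality,
\[
\log H(t)\lesssim\log H(0)+\int_0^t\Gamma\log H\,ds+(\log W(t))^{1/2}.
\]
The last term is $O((\log H(t))^{1/2})$ and can be absorbed. Gr\"onwall's inequality bounds $H$, and hence $n$. The bound on $\|\psi-\br\|_4$ follows from the equation.
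\end{proof}

\textbf{Few particles approach the vacuum.}
For a solution of \eqref{trunc} on $[0,T]$, let $x(t,a)$ be the flow of $w$ and set
\[
m(a)=\min_{0\leq t\leq T}b(t,x(t,a)).
\]

\begin{lemma}\label{flux}
One can choose $R$ and $\eta$ so that every admissible solution on $[0,T]$ satisfies
\[
\int_{\supp q_0\cap\{m\leq4\eta\}}\rho_0\,da\leq\delta,\qquad \rho_0=|\psi_0|^2 .
\]
\end{lemma}

\begin{proof}
Let $\tau(a)$ be the first time at which the trajectory of $a$ is outside the open set $\{|x|<R/2,\ \rho>4\eta\}$, and $\tau(a)=T$ if there is no such time. Such a time exists whenever $m(a)\leq4\eta$. In this open set $w=u$, so $\rho(t,x(t,a))\det\na_ax=\rho_0(a)$ for $t<\tau(a)$. Hence, for $g\geq0$,
\begin{equation}\label{push}
\int\rho_0(a)\int_0^{\tau(a)}g(t,x(t,a))\,dt\,da\leq\int_0^T\!\!\int_{B_{R/2}\cap\{\rho>0\}}\rho g\,dx\,dt .
\end{equation}

A particle starting in $\supp q_0$ and leaving through $|x|=R/2$ has $\int_0^\tau|u|^2dt\geq R^2/(16T)$. By \eqref{a} and \eqref{push} with $g=|u-A_*|^2$, these particles have mass at most $C/R^2$, with $C$ independent of $R$ and $\eta$.

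The particles of $\supp q_0$ with $\rho_0<\sqrt\eta$ have mass at most $\sqrt\eta\,|B_R|$. Any other particle that leaves sees its density fall from at least $\sqrt\eta$ to $4\eta$, so that $\int_0^\tau|\dv u|\,dt\geq|\log(4\sqrt\eta)|$. Now
\[
\rho|\dv u|=|\im(\bar\psi D^2\psi)-u\cdot\na\rho|\leq|\psi||D^2\psi|+2|D\psi|^2 ,
\]
and by \eqref{b} the integral of this over $[0,T]\times B_R$ is at most $C(R)$. The mass to be estimated is thus at most
\[
\frac{C}{R^2}+\sqrt\eta\,|B_R|+\frac{C(R)}{|\log(4\sqrt\eta)|}.
\]
Choose $R$ large and then $\eta$ small.
\end{proof}

\textbf{The fixed point.}
Fix $R$ and $\eta$ as in Lemma \ref{flux}. By \eqref{b} and \eqref{c}, for admissible solutions $b$ is uniformly Lipschitz in $x$, and the log-Lipschitz norm of $w$ is uniformly bounded in $L^1_t$. The flows are therefore uniformly H\"older continuous in $a$. So there is $r_0>0$, \emph{independent of the derivatives of $q(0)$}, such that
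\begin{equation}\label{mod}
|a-a'|\leq r_0\quad\Longrightarrow\quad|m(a)-m(a')|\leq\eta
\end{equation}
for every admissible solution on $[0,T]$.

Choose nonnegative $\varphi_1,\dots,\varphi_l\in C_c^\infty$ with supports of diameter at most $r_0$, such that $\sum\varphi_i\leq1$ with equality on $\supp q_0$. For $c\in[0,1]^l$ put $\theta_c=\sum c_i\varphi_i$. Let $\mathcal U$ be the set of $c$ for which the solution of \eqref{trunc} with datum $(\psi_0,\theta_cq_0)$ exists on $[0,T]$, and let $m_c$ be the corresponding function $m$. The set $\mathcal U$ is relatively open. It contains $0$ by \eqref{d}, since a solution with $q=0$ is admissible.

Define a continuous map $\Theta:\mathcal U\to[0,1]^l$ by
\[
\Theta_i(c)=\min\Big\{1,\ \Big(\eta^{-1}\min_{\supp\varphi_i}m_c-2\Big)_+\Big\},
\]
and let
\[
\mathcal K=\{c\in\mathcal U:\ c=\sigma\Theta(c)\text{ for some }\sigma\in[0,1]\}.
\]
If $c\in\mathcal K$ and $c_i>0$, then $m_c>2\eta$ on $\supp\varphi_i$. Since $q$ is transported by $w$, the solutions with $c\in\mathcal K$ are admissible. By \eqref{d} they are uniformly bounded in $Z^3\times H^3$. If $c$ is a limit of points of $\mathcal K$, its solution obeys the same bound as long as it exists, by continuous dependence. Hence $c\in\mathcal U$, and $c\in\mathcal K$ by continuity of $\Theta$. So $\mathcal K$ is compact.

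We conclude by the Leray-Schauder continuation argument. Take a continuous $\sigma:[0,1]^l\to[0,1]$ with compact support in $\mathcal U$ and equal to one on $\mathcal K$. The map $\sigma\Theta$, extended by zero, has a fixed point $c$ by Brouwer's theorem. If $c\notin\mathcal U$ then $c=0$, which is impossible as $0\in\mathcal U$. So $c\in\mathcal K$, and therefore $c=\Theta(c)$.

Put $\theta=\theta_c$. The corresponding solution is admissible on $[0,T]$, hence regular. If $a\in\supp q_0$ and $\theta(a)<1$, then $a\in\supp\varphi_i$ for some $i$ with $\Theta_i(c)<1$. For this $i$ we have $\min_{\supp\varphi_i}m_c<3\eta$, and \eqref{mod} gives $m_c(a)<4\eta$. Lemma \ref{flux} yields \eqref{small}. This proves the result on $[0,T]$, and with it Theorem \ref{main} for $\br=1$.

\textbf{Conclusion for $\br=0$.}
We extend the classical pseudo-conformal transformation to \eqref{W}. Apply the above with $T=1$, $\kappa(s)=(1-s)^{2\gamma-4}$ and the datum $(e^{-i|y|^2/2}\psi_0,q_0)$. We obtain $\theta$ and a regular solution $(\tilde\psi,\tilde q)(s,y)$ on $[0,1]$. With $\Lambda=1+t$, $s=t/\Lambda$ and $y=x/\Lambda$, set
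\[
\psi(t,x)=\Lambda^{-1}e^{i\Lambda|y|^2/2}\tilde\psi(s,y),\qquad q(t,x)=\tilde q(s,y).
\]
Then
\[
\omega=\Lambda^{-2}\tilde\omega,\qquad A=\Lambda^{-1}\tilde A,\qquad j=\Lambda^{-3}\tilde j+\Lambda^{-2}y\tilde\omega,\qquad h=\Lambda^{-2}\tilde h .
\]
In particular $\p_t\omega+\dv j=0$. The identity $y\cdot(y-y')^\perp=-y'^\perp\cdot(y-y')$ in the Biot-Savart law gives $\Delta^{-1}\dv(y^\perp\tilde\omega)=-y\cdot\tilde A$. Hence
\[
\Phi=\Lambda^{-2}\tilde\Phi-\Lambda^{-1}y\cdot\tilde A .
\]
In $\cL\psi$, the last term cancels the one produced when $iA\cdot\na$ falls on the phase. We are left with $\cL\psi=\Lambda^{-3}e^{i\Lambda|y|^2/2}\tilde\cL\tilde\psi=0$. So $(\psi,q)$ is a regular solution on $[0,\infty)$ with datum $(\psi_0,\theta q_0)$. The asymptotics hold with $(\psi_\infty,q_\infty)=(\tilde\psi,\tilde q)(1)$. \qed

\section{Generic global well-posedness in the energy space}

In this section $\br=0$ and $\kappa=1$. For $M>0$ let
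\[
\mathcal D_M=\{(\psi_0,\omega_0)\in H^1\times L^1:\ |\omega_0|\leq M|\psi_0|^2\}.
\]
This is a closed subset of $H^1\times L^1$. The energy $E=\int\frac12|D\psi|^2+\rho^\gamma/\gamma$ is continuous on it, and is conserved by regular solutions thanks to \eqref{en}.

A \emph{weak solution of size at most $N$} on $[0,T]$ consists of $\psi\in C([0,T];L^2)$ and $q=q^+-q^-$, with $q^\pm\geq0$, such that
\[
\|\psi\|_{L^\infty H^1}+\|q^++q^-\|_{L^\infty L^\infty}\leq N
\]
and, in the sense of distributions,
\[
\cL\psi=0,\qquad \p_t(q^\pm\rho)+\dv(q^\pm J)=0,\qquad \psi(0)=\psi_0,\qquad q^\pm\rho|_{t=0}=(\omega_0)_\pm .
\]
Thus the positive and negative parts of the initial vorticity are each transported. We take $q^\pm\rho$ weakly continuous in time. Regular solutions are weak solutions. For two weak solutions we write
\[
\dist_T=\|\psi-\psi'\|_{X_T}+\|\omega-\omega'\|_{L^\infty(0,T;H^{-1})}.
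\]

\begin{theorem}\label{generic}
For every $M>0$ there is a dense $G_\delta$ set $\mathcal G\subset\mathcal D_M$ such that each datum in $\mathcal G$ has the following properties.
\begin{enumerate}
\item It has a global weak solution with $\psi\in C([0,\infty);H^1)$. The energy is conserved and \eqref{cons} holds.
\item Every weak solution with this datum, on any interval $[0,T]$, has the same $(\psi,\omega)$.
\item Weak solutions on $[0,T]$ of bounded size, whose data converge to this datum in $\mathcal D_M$, converge to its solution for $\dist_T$.
\end{enumerate}
The set $\mathcal G$ contains all data in $\mathcal D_M$ that have a global regular solution. For each fixed $\psi_0\in\cS$, the set of $\omega_0$ with $(\psi_0,\omega_0)\in\mathcal G$ is a dense $G_\delta$ in $\{\omega_0\in L^1:|\omega_0|\leq M|\psi_0|^2\}$.
\end{theorem}

The passage from a dense set of smooth solutions to generic well-posedness is used for the incompressible Euler equations by Lions \cite{Li} and Galeati \cite{Ga}. It requires a weak-strong stability estimate, which here must allow both solutions to have vacuum.

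\begin{proposition}\label{ws}
Let $(\psi',q')$ be a global regular solution with energy $E'$, and let $N\geq1$. There are $C,\nu>0$ such that every weak solution of size at most $N$ on $[0,T]$, $T\leq N$, satisfies
\[
\dist_T\leq Cd^\nu,\qquad E(t)\geq E'-Cd^\nu\quad(0\leq t\leq T),
\]
where $d=\|\psi_0-\psi_0'\|_{H^1}+\|\omega_0-\omega_0'\|_1^{1/2}$.
\end{proposition}

\begin{proof}
We have $d\lesssim1$. If $d=0$ we replace it by an arbitrarily small positive number. Lemma \ref{coef} applies to the weak solution. Put $f=\psi-\psi'$, $a=A-A'$ and $\|g\|_{ul}=\sup_Q\|g\|_{L^2(Q)}$.

Let $U$ be a neighbourhood of $\supp q'$ in $[0,N]\times\R^2$ with compact closure in $\{\psi'\neq0\}$. Let $w$ be a smooth compactly supported field equal to $u'$ on $U$. As $q'$ is transported by $w$, there is a smooth $\zeta$ with
\[
\p_t\zeta+w\cdot\na\zeta=0,\qquad0\leq\zeta\leq1,\qquad \zeta=0\text{ on }\supp q',\qquad\supp(1-\zeta)\subset U .
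\]
Since $D\psi-D'\psi'=\na f+iAf+ia\psi'$, we have
\begin{equation}\label{v}
v:=\mathbf 1_U\Big|D\psi-\frac{D'\psi'}{\psi'}\psi\Big|\lesssim\mathbf 1_U(|\na f|+|f|+|a|).
\end{equation}
Moreover $|J-\rho w|\leq|\psi|v$ on $U$. Define
\[
z(t)=d+\int_0^t(1+\|\psi\|_\infty)\|v\|_2\,ds,\qquad I(t)=\int_0^tz^2\log(e+1/z)\,ds ,
\]
and note that $z\lesssim1$.

\emph{The vorticity.} We estimate separately the vorticity far from $\supp q'$ and the vorticity near it. For $\mu=\int\zeta^2(q^++q^-)\rho$ we find
\[
\mu'=\int(q^++q^-)\na\zeta^2\cdot(J-\rho w)\lesssim\mu^{1/2}\|v\|_2,\qquad\mu(0)\leq d^2 .
\]
Hence $\mu^{1/2}\lesssim z$. Next put $\Omega=(1-\zeta^2)\omega-\omega'$ and $r=\mathbf 1_Uq(J-\rho w)$. These are supported in a fixed ball, $\|r\|_2\lesssim\|\psi\|_\infty\|v\|_2$, and
\[
\p_t\Omega+\dv(\Omega w)=-\dv\big((1-\zeta^2)r\big)-\na\zeta^2\cdot r .
\]
Also $\|\Omega(0)\|_{H^{-1}}\lesssim\|\omega_0-\omega_0'\|_{4/3}\lesssim d$. Testing against functions transported by the smooth field $w$, we get $\|\Omega\|_{H^{-1}}\lesssim z$.

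\emph{The potentials.} We have
\[
\omega-\omega'=\Omega+\zeta^2\omega,\qquad j-j'=(\Omega w+\zeta^2j)+(1-\zeta^2)r,
\]
and by H\"older's inequality
\[
\|\zeta^2\omega\|_{4/3}+\|\zeta^2j\|_1\lesssim\mu^{1/2},\qquad\|\zeta^2j\|_{4/3}\lesssim1 .
\]
The operator $\na\Delta^{-1}$ maps $L^{4/3}$ to $L^4$, and $\|\na\Delta^{-1}g\|_{ul}\lesssim\|g\|_{H^{-1}}$ for $g$ supported in a fixed ball. Therefore
\begin{equation}\label{aul}
\|a\|_{ul}+\|\omega-\omega'\|_{H^{-1}}\lesssim z .
\end{equation}
Splitting the kernel of $\na\Delta^{-1}$ at radius $\varepsilon\leq1$ and using Young's inequality gives
\[
\|\na\Delta^{-1}g\|_{ul}\lesssim\log^{1/2}(e/\varepsilon)\|g\|_1+\varepsilon^{1/2}\|g\|_{4/3}.
\]
We apply this to $\zeta^2j$ with $\varepsilon=\min(1,z^2)$. The above splitting of $j-j'$ then gives $\Phi-\Phi'=\Phi_1+\Phi_2$, with
\[
\|\Phi_1\|_{ul}\lesssim z\log^{1/2}(e+1/z),\qquad\|\Phi_2\psi'\|_{H^1}\lesssim\|r\|_2 .
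\]

\emph{The wave function.} With $\cL$ the operator of the weak solution,
\[
\cL f=\Big[-ia\cdot\na\psi'+\big(\tfrac12a\cdot(A+A')+\Phi_1+h-h'\big)\psi'\Big]+\Phi_2\psi' .
\]
We take the bracket as $F_1$ and the last term as $F_2$ in the norm $Y_t$. The sum over $Q$ converges because $\psi'$ and $\na\psi'$ decay rapidly, and $\|h-h'\|_2\lesssim\|f\|_4$. Hence
\[
\|\cL f\|_{Y_t}^2\lesssim z(t)^2+I(t)+\int_0^t\|f\|_{H^{1/2}}^2\,ds .
\]
Lemma \ref{smooth}, Gr\"onwall's inequality, \eqref{v} and \eqref{aul} give
\begin{equation}\label{fz}
\|f\|_{X_t}^2+\|v\|_{L^2(0,t;L^2)}^2\lesssim z(t)^2+I(t).
\end{equation}

Since $\psi$ is bounded in $L^4L^\infty$, for $s<t$ we deduce
\[
z(t)\leq z(s)+C|t-s|^{1/4}\big(z(t)+I(t)^{1/2}\big).
\]
Iterating over a fixed number of short intervals yields $z^2\lesssim d^2+I$. The bounded function $y=d^2+I$ thus satisfies $y'\lesssim y\log(e+1/y)$, and so $y(T)\lesssim d^{2\nu}$ for some $\nu>0$. With \eqref{aul} and \eqref{fz}, this bounds $\dist_T$. Finally, by convexity and because $D'\psi'\in\cS$,
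\[
E(t)-E'\geq\re\int(D\psi-D'\psi')\cdot\overline{D'\psi'}-C\|f\|_2\geq-C(\|f\|_2+\|a\|_{ul}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Call a datum \emph{good} if it has a global regular solution. The data $(\psi_0,q_0|\psi_0|^2)$ with $\psi_0\in\cS$, $q_0\in C_c^\infty$ and $|q_0|\leq M$ are dense in $\mathcal D_M$, and also in each slice on which $\psi_0\in\cS$ is fixed. By Theorem \ref{main}, the same is true of good data.

Let $\mathcal O_N$ be the union of all open sets $\mathcal V\subset\mathcal D_M$ with the following property. For $T\leq N$, any two weak solutions on $[0,T]$ of size at most $N$ with data in $\mathcal V$ satisfy $\dist_T\leq1/N$, and each satisfies $E(t)\geq E(0)-1/N$. By Proposition \ref{ws}, $\mathcal O_N$ contains every good datum. So $\mathcal G=\bigcap_{N\in\mathbb N}\mathcal O_N$ has the density properties claimed. Assertion (2) is immediate, and so is (3) once (1) is known.

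To prove (1), approximate a datum in $\mathcal G$ by good data. Their solutions $(\psi_n,q_n)$ have bounded mass and energy, and $|q_n|\leq M$. Then $|\psi_n|$ is bounded in $H^1$, $A_n$ in $L^\infty$, and therefore $\psi_n$ in $H^1$. So the sizes are bounded, and the sequence is Cauchy for every $\dist_T$.

Let $(\psi,\omega)$ be its limit, and let $q^\pm$ be weak-$*$ limits of $(q_n)_\pm$ along a subsequence. The $\omega_n$ are bounded in $L^1\cap L^4$ and converge in $C([0,T];H^{-1})$, so $A_n\to A$ in $C([0,T];L^\infty)$. Also $\na\psi_n\to\na\psi$ in $L^2_{loc}$, so $J_n\to J$ in $L^1_{loc}$. It follows that $(q_n)_\pm J_n\rightharpoonup q^\pm J$ in $L^{4/3}$ and $\Phi_n\rightharpoonup\Phi$ in $L^4$ on $[0,T]\times\R^2$. Hence the limit is a weak solution.

For each $t$ we have $D_n\psi_n(t)\rightharpoonup D\psi(t)$, whence $E(t)\leq E(0)$. The definition of $\mathcal G$ gives the reverse inequality. Thus the energy is conserved, and $D_n\psi_n(t)\to D\psi(t)$ strongly in $L^2$. This lets us pass to the limit in \eqref{mom}. Finally $D\psi$ is weakly continuous in $L^2$ and has continuous norm, so $\psi\in C([0,\infty);H^1)$.
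\end{proof}

\section{Appendix}

We begin with a local smoothing estimate of the type in \cite{KPV}, for rough and slowly decaying coefficients. Let $\chi_Q$ be translates of a fixed cut-off function, equal to one within distance one of $Q$. Let $Q^*$ be a fixed dilate of $Q$ that contains $\supp\chi_Q$.

\begin{lemma}\label{smooth}
Let $A,V$ be real, with $\dv A=0$, $V\in L^\infty(0,T;L^4)$ and
\begin{equation}\label{hyp}
\|A\|_{L^\infty L^\infty}+\Big(\sum_Q\|\na A\|_{L^\infty(0,T;L^4(Q))}^2\Big)^{1/2}+\|\na V\|_{L^1L^2}\leq B .
\end{equation}
Let $\cL=i\p_t+\frac12\Delta+iA\cdot\na-V$. For $f\in C([0,T];L^2)\cap L^\infty H^1$ and $t\leq T$,
\[
\|f\|_{X_t}\leq C(B,T)\big(\|f(0)\|_{H^{1/2}}+\|\cL f\|_{Y_t}\big).
\]
\end{lemma}

\begin{proof}
Write $\p_tf=\frac i2\Delta f-A\cdot\na f-iVf-i\cL f$. We may assume $\cL f\in Y_t$. The last three terms are then in $L^1L^2$, so the identities below can be justified by mollification. Put
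\[
n(s)=\|f(s)\|_{H^{1/2}},\qquad S=\sup_{s\leq t}n(s)+\sup_Q\|f\|_{L^2(0,t;H^1(Q))}<\infty,
\]
\[
\mathcal R=n(0)^2+S\|n\|_{L^2(0,t)}+S\|\cL f\|_{Y_t}+\int_0^t(1+\|\na V\|_2)n^2\,ds .
\]
It suffices to prove $S^2\lesssim\mathcal R$, by the inequalities of Young and Gr\"onwall.

\emph{The $H^{1/2}$ norm.} Let $k(z)$ be $|z|^{-3}$ times a nonnegative radial cut-off function, supported in $B_1$ and equal to one near $0$. Put $\delta_zf=f(\cdot+z)-f$. The form
\[
\|f\|_2^2+\iint k(z)|\delta_zf|^2\,dx\,dz
\]
is equivalent to $n^2$. It is given by a Fourier multiplier of order one with kernel supported in $B_1$. So $\Delta$ contributes nothing to its time derivative, and the source contributes $O(S\|\cL f\|_{Y_t})$ after integration in time.

Since $\dv A=0$, the transport term contributes $\iint\na k(z)\cdot\delta_zA\,|\delta_zf|^2$. To see this, cut off $k$ near zero, integrate by parts and pass to the limit. By the embedding $H^{3/4}\subset B^{1/2}_{8/3,2}$ and interpolation, this contribution is at most a constant times
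\begin{multline*}
\sum_Q\|\na A\|_{L^4(Q^*)}\int_{B_1}\|\delta_z(\chi_Qf)\|_{8/3}^2\frac{dz}{|z|^3}\\
\lesssim\sum_Q\|\na A\|_{L^4(Q^*)}\|\chi_Qf\|_{H^{1/2}}\|\chi_Qf\|_{H^1}.
\end{multline*}
By \eqref{hyp} and $\sum_Q\|\chi_Qf\|_{H^{1/2}}^2\lesssim n^2$, its time integral is $O(S\|n\|_{L^2(0,t)})$.

Since $V$ is real, it contributes at most a constant times
\[
\|f\|_4\int\|\delta_zV\|_{8/3}\|\delta_zf\|_{8/3}\frac{dz}{|z|^3}\lesssim\|f\|_4\|V\|_{\dot B^{3/4}_{8/3,2}}\|f\|_{\dot B^{1/4}_{8/3,2}}\lesssim\|\na V\|_2\,n^2 .
\]
Thus $\sup n^2\lesssim\mathcal R$.

\emph{The local norm.} Let $\sigma(x)=\tanh(x_1-c)$ with $c\in\R$, and let $p=\im(\bar f\na f)$. Then $|\int\sigma p_1|\lesssim n^2$, and
\begin{align*}
\frac d{dt}\int\sigma p_1={}&\int\sigma'|\p_1f|^2-\frac14\int\sigma'''|f|^2+\int\sigma'A_1p_1\\
&-\int\sigma\big(\p_1A\cdot p+\p_1V|f|^2\big)+2\re\int\overline{\cL f}\,\big(\sigma\p_1f+\tfrac12\sigma'f\big).
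\end{align*}
The third term is at most $\frac12\int\sigma'|\p_1f|^2+Cn^2$ in absolute value. Moreover
\[
\int_0^t\!\!\int|\na A||f||\na f|\leq\sum_Q\int_0^t\|\na A\|_{L^4(Q)}\|f\|_{L^4(Q)}\|\na f\|_{L^2(Q)}\lesssim S\|n\|_{L^2(0,t)} .
\]
The term with $V$ is $O(\|\na V\|_2n^2)$, and the source again contributes $O(S\|\cL f\|_{Y_t})$. Hence $\int_0^t\!\int\sigma'|\p_1f|^2\lesssim\mathcal R$, uniformly in $c$. The same holds with $x_2$ in place of $x_1$, which completes the proof.
\end{proof}

The next bound uses Strichartz estimates on frequency dependent time intervals, as in \cite{KT}.

\begin{lemma}\label{str}
Suppose that $(i\p_t+\frac12\Delta)\psi=G_1+G_2$ on $[0,T]$ and that, uniformly in time,
\[
\|\psi\|_{L^2+L^\infty}+\|\na\psi\|_2+\|G_1\|_2+\|\na G_2\|_2\leq B .
\]
Then $\|\psi\|_{L^p(0,T;L^\infty)}\leq C(p,T)B$ for every $p<\infty$.
\end{lemma}

\begin{proof}
The low frequency part of $\psi$ is bounded. Let $\psi_\lambda$ be its dyadic piece at frequency $\lambda\geq1$. On a time interval of length at most $1/\lambda$, the Strichartz inequality gives $\|\psi_\lambda\|_{L^4L^4}\lesssim B/\lambda$. Summing over such intervals and using Bernstein's inequality, we get $\|\psi_\lambda\|_{L^4(0,T;L^\infty)}\lesssim B\lambda^{-1/4}$. Also $\|\psi_\lambda\|_{L^\infty L^\infty}\lesssim B$. Hence $\|\psi_\lambda\|_{L^pL^\infty}\lesssim B\lambda^{-1/p}$ for $p\geq4$, and this is summable.
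\end{proof}

\begin{lemma}\label{coef}
A weak solution of size at most $N$ on $[0,T]$, $T\leq N$, satisfies $\|\psi\|_{L^pL^\infty}\leq C(p,N)$ for $p<\infty$. Its coefficients satisfy the hypotheses of Lemma \ref{smooth} with $B=C(N)$.
\end{lemma}

\begin{proof}
The vorticity is bounded in $L^p$ for $1\leq p<\infty$, and $j$ is bounded in $L^{4/3}$. So $A$ is bounded in $L^4\cap L^\infty$, $\na A$ in $L^2$, $V$ in $L^4$, and $(i\p_t+\frac12\Delta)\psi$ in $L^2$. Lemma \ref{str} gives the first assertion. The bound on $\na V$ then follows from $\|\na\Phi\|_2\lesssim\|\psi\|_\infty$ and $\|\na h\|_2\lesssim\|\psi\|_\infty^{2\gamma-3}$.

It remains to bound the middle term in \eqref{hyp}. Put $G_Q=(i\p_t+\frac12\Delta)(\chi_Q\psi)$. At each time $\sum_Q(\|G_Q\|_2^2+\|\chi_Q\psi\|_{H^1}^2)\lesssim1$, and
\[
\frac d{dt}\|\chi_Q\psi\|_{H^{1/2}}^2\leq2\|G_Q\|_2\|\chi_Q\psi\|_{H^1}.
\]
So the numbers $c_Q=\sup_t\|\chi_Q\psi\|_{H^{1/2}}$ satisfy $\sum c_Q^2\lesssim1$. Since $H^{3/4}\subset L^8$,
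\[
\|\omega\|_{L^4(Q)}\lesssim\|\chi_Q\psi\|_{H^{3/4}}^2\lesssim c_Q,\qquad\|\omega\|_{L^1(Q)}\lesssim c_Q^2 .
\]
The Calder\'on-Zygmund inequality and the decay of the kernel give
\[
\|\na A\|_{L^4(Q)}\lesssim\|\omega\|_{L^4(Q^*)}+\sum_{Q'}(1+\dist(Q,Q'))^{-2}\|\omega\|_{L^1(Q')} .
\]
Take the supremum in time. The first term is square summable in $Q$, and so is the second, by Young's inequality $\ell^2*\ell^1\subset\ell^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM1} P. Antonelli and P. Marcati. On the finite energy weak solutions to a system in quantum fluid dynamics. \emph{Comm. Math. Phys.} 287, 2009.

\bibitem{AM2} P. Antonelli and P. Marcati. The quantum hydrodynamics system in two space dimensions. \emph{Arch. Ration. Mech. Anal.} 203, 2012.

\bibitem{AMZ} P. Antonelli, P. Marcati and H. Zheng. An intrinsically hydrodynamic approach to multidimensional QHD systems. arXiv:1912.05448.

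\bibitem{Au} C. Audiard. On the time of existence of solutions of the Euler-Korteweg system. \emph{Ann. Fac. Sci. Toulouse Math.} 30, 2021.

\bibitem{AH} C. Audiard and B. Haspot. Global well-posedness of the Euler-Korteweg system for small irrotational data. \emph{Comm. Math. Phys.} 351, 2017.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier analysis and nonlinear partial differential equations}. Springer, 2011.

\bibitem{BDD} S. Benzoni-Gavage, R. Danchin and S. Descombes. On the well-posedness for the Euler-Korteweg model in several space dimensions. \emph{Indiana Univ. Math. J.} 56, 2007.

\bibitem{BBS} L. Berg\'e, A. de Bouard and J.-C. Saut. Blowing up time-dependent solutions of the planar, Chern-Simons gauged nonlinear Schr\"odinger equation. \emph{Nonlinearity} 8, 1995.

\bibitem{Be} K. Berndl, D. D\"urr, S. Goldstein, G. Peruzzi and N. Zangh\`{\i}. On the global existence of Bohmian mechanics. \emph{Comm. Math. Phys.} 173, 1995.

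\bibitem{DFM} D. Donatelli, E. Feireisl and P. Marcati. Well/ill posedness for the Euler-Korteweg-Poisson system and related problems. \emph{Comm. Partial Differential Equations} 40, 2015.

\bibitem{FT} M. S. Foskett and C. Tronci. Holonomy and vortex structures in quantum hydrodynamics. arXiv:2003.08664.

\bibitem{Ga} L. Galeati. The 2D Euler equations are well-posed for generic initial data in $L^2$. arXiv:2604.14100.

\bibitem{GRT} F. Gay-Balmaz, T. S. Ratiu and C. Tronci. Ideal interaction dynamics of defects and background fields in condensed matter. arXiv:2610.32973.

\bibitem{IL} A. D. Ionescu and V. Lie. Long term regularity of the one-fluid Euler-Maxwell system in 3D with vorticity. \emph{Adv. Math.} 325, 2018.

\bibitem{JP} R. Jackiw and S.-Y. Pi. Soliton solutions to the gauged nonlinear Schr\"odinger equation on the plane. \emph{Phys. Rev. Lett.} 64, 1990.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega. Small solutions to nonlinear Schr\"odinger equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10, 1993.

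\bibitem{KT} H. Koch and N. Tzvetkov. On the local well-posedness of the Benjamin-Ono equation in $H^s(\mathbb R)$. \emph{Int. Math. Res. Not.}, 2003.

\bibitem{KTY} H. Kurabe, R. Takada and T. Yoshizawa. Lower bounds for the lifespan of solutions to the Euler-Korteweg equations. arXiv:2609.21244.

\bibitem{Lim} Z. M. Lim. Large data well-posedness in the energy space of the Chern-Simons-Schr\"odinger system. \emph{J. Differential Equations} 264, 2018.

\bibitem{Li} P.-L. Lions. \emph{Mathematical topics in fluid mechanics, Vol. 1}. Oxford University Press, 1996.

\bibitem{Sun} C. Sun. Large time existence of Euler-Korteweg equations and two-fluid Euler-Maxwell equations with vorticity. arXiv preprint, August 2020.

\bibitem{TT} S. Teufel and R. Tumulka. Simple proof for global existence of Bohmian trajectories. \emph{Comm. Math. Phys.} 258, 2005.

\bibitem{Yu} V. I. Yudovich. Non-stationary flows of an ideal incompressible fluid. \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3, 1963.

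\end{thebibliography}

\end{document}
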